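\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathcal E}
\def\LL{\mathcal L}
\def\HH{\mathcal H}
\def\Gb{\overline G}

\begin{document}

\title[Uniaxial Crystals in Convex Potentials]{\bf Convexity and Uniqueness of Uniaxial Crystals in Convex Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Equilibrium crystal, Anisotropic perimeter, Almgren's question, Calibrations, Sets of finite perimeter.\\
\indent 2020 {\it Mathematics Subject Classification:} 49Q10, 49Q20, 52A40.}

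\begin{abstract}
Almgren asked whether a set minimizing the sum of a surface energy and a convex potential energy, under a volume constraint, has to be convex. In this paper we give a positive answer, for every volume and every dimension $n\ge3$, when the surface tension is uniaxial and the potential has the same symmetry and attains its minimum along each line parallel to the axis on one fixed horizontal hyperplane. Furthermore, we prove that the minimizer is unique up to translations. No smoothness, ellipticity, evenness or strict convexity is assumed. In particular, the result holds for every rotationally symmetric surface tension in every radial convex coercive potential and in every coaxial convex container of revolution. The proof obtains the crystal, together with a calibration, as a saddle point of a convex-concave functional. The question for data without these symmetries is not settled here.
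\end{abstract}

\maketitle

{\setcounter{tocdepth}{2}\tableofcontents}

\section{Introduction and Preliminaries}

A surface tension on $\R^n$ is the support function $\varphi$ of a convex body $W$ having the origin in its interior; $W$ is called the Wulff shape of $\varphi$. Given a potential $g:\R^n\to[0,+\infty]$, the free energy of a set of finite perimeter $E$, with reduced boundary $\partial^*E$ and outer normal $\nu$, is
$$\E(E):=\int_{\partial^*E}\varphi(\nu)\,d\HH^{n-1}+\int_E g,$$
and an equilibrium crystal of volume $m>0$ is a solution of
\begin{equation}\label{problem}
I(m):=\inf\{\E(E)\ :\ |E|=m\}.
\end{equation}
Typical examples are crystals in a confining trap, crystals under gravity and, when $g$ only takes the values $0$ and $+\infty$, isoperimetric sets inside a container.

A question attributed to Almgren (see \cite{McCann}) asks whether the solutions of \eqref{problem} are convex whenever $g$ is convex. In the plane, and for smooth elliptic data, the answer is positive by the results of McCann \cite{McCann} and of De Philippis and Goldman \cite{DG}. The latter paper also proves that minimizers are connected in every dimension if $g$ is strictly convex. For $n\ge 3$, under suitable regularity assumptions, convexity is known for small volumes (\cite{FM}) and for large volumes (\cite{CC}, \cite{ACC}). More precisely, Bagagiolo, De Philippis and Goldman \cite{BDG} obtain convexity and uniqueness for every $m$ not smaller than the volume of the Cheeger set of $\E$. In this range the constraint can be replaced by a Lagrange multiplier. They record the general question as open; see \cite{IK} for a conditional result in $\R^3$.

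For $n\ge3$, the results that we know of which cover all volumes are of three types. If the sublevel sets of $g$ are dilates of $W$, the problem is solved by the Wulff inequality. For the Euclidean perimeter inside a convex container, convexity was proved by Stredulinsky and Ziemer \cite{SZ} under a great circle condition, and by Rosales \cite{Rosales} for containers of revolution. Finally, Baer \cite{Baer} introduced a class of symmetrizable anisotropic surface tensions and proved the convexity of the corresponding sessile drops under gravity.

Our purpose is to treat all volumes for surface tensions with this kind of symmetry, which we call uniaxial, and for a broad class of convex potentials. We prove (Theorem \ref{main}) that, under hypotheses (H1)--(H3) below, \emph{every solution of \eqref{problem} is convex and any two solutions differ by a translation}. The surface tension may be crystalline and the potential may be nonsmooth or infinite. To our knowledge, the result is new even for a smooth rotationally symmetric surface tension in $\R^3$ and the potential $g(z)=|z|^2$. It does not answer Almgren's question in full generality; see Remark \ref{limits}.

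The method is the following. As in the theory of calibrable sets (\cite{ACC}), we bound the surface energy from below by testing it against fields with values in $W$. We label the horizontal slices of a competitor by the volume lying under them, as in Gromov's proof of the isoperimetric inequality by the Knothe map (\cite{MS}), and we only allow fields whose vertical component is a \emph{nondecreasing} function of this label. The resulting lower bound is convex with respect to the heights of the slices and the \emph{logarithms} of their radii, so it has a saddle point. We then show that nothing is lost by the monotonicity restriction: the saddle point describes a convex body on which the bound is attained. The idea of looking for convexity along mass-preserving interpolations is due, in this problem, to McCann \cite{McCann}, and the use of the Wulff inequality on slices follows \cite{Baer}.

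\subsection{Uniaxial Surface Tensions and Potentials}

We write $n=k+1$, with $k\ge2$, denote points by $(x,y)\in\R^k\times\R$ and normals by $\nu=(\nu_x,\nu_y)$, and identify sets which differ by a null set. Let $B\subset\R^k$ be a convex body with the origin in its interior, let $h_B$ be its support function, and set
$$b:=|B|,\qquad \|x\|:=\min\{r\ge0\ :\ x\in rB\}.$$
From now on we make the following assumptions.

\medskip
\noindent(H1) $W=\{(x,t)\,:\,\alpha\le t\le\beta,\ \|x\|\le w(t)\}$, where $\alpha<0<\beta$ and $w:[\alpha,\beta]\to[0,+\infty)$ is concave and continuous with $w(0)>0$. Equivalently,
\begin{equation}\label{phi}
\varphi(\xi,\eta)=\max_{\alpha\le t\le\beta}\big(w(t)h_B(\xi)+t\eta\big).
\end{equation}

\noindent(H2) $g(x,y)=G(\|x\|,y)$, where $G:[0,+\infty)\times\R\to[0,+\infty]$ is convex, lower semicontinuous, nondecreasing in its first variable and coercive, i.e., it tends to $+\infty$ at infinity.

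\medskip
\noindent(H3) $G(r,y)\ge G(r,0)$ for all $r\ge 0$ and $y\in\R$.

\medskip
We fix a volume $m>0$ with $I(m)<+\infty$. Being convex and coercive, $g$ grows at least linearly, so sets of finite energy have finite first moments.

\begin{example}\label{examples}
(1) Let $B$ be the Euclidean ball. Then (H1) holds for every surface tension which is invariant under the rotations about the vertical axis, and (H2) holds for every lower semicontinuous convex coercive $g\ge0$ with the same invariance. Polygonal $B$ give prisms, pyramids and bipyramids as Wulff shapes.

\noindent(2) Condition (H3) holds if $g$ is even in $y$, and in particular if $g$ is radial. After a vertical translation it also holds if $G(r,y)=G_1(r)+G_2(y)$. This includes a laterally trapped crystal lying, under gravity, on a floor which it does not wet.

\noindent(3) Let $C$ be a convex body whose horizontal slices are dilates of $B$, and let $g=0$ in $C$ and $g=+\infty$ elsewhere. Then (H2) holds, and so does (H3) once a widest slice of $C$ is placed at height $0$.
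\end{example}

The mean value of $g(\cdot,y)$ on $rB$ is
$$\Gb(r,y):=k\int_0^1G(tr,y)\,t^{k-1}dt.$$
The function $\Gb$ is convex, coercive, nondecreasing in $r$ and satisfies (H3). Moreover $\Gb\le G$ and, if $G$ is of class $C^1$,
\begin{equation}\label{Gr}
r\,\Gb_r(r,y)=k\big(G(r,y)-\Gb(r,y)\big).
\end{equation}

\subsection{Slices, the Wulff Inequality and Saddle Points}

Let $E\subset\R^n$ have finite volume and finite perimeter, and put $E_y:=\{x:(x,y)\in E\}$. We will use the following standard facts (see \cite{AFP}, \cite{Maggi}). For a.e. $y$ the slice $E_y$ has finite perimeter and, for every bounded Borel function $F$,
\begin{equation}\label{coarea}
\int_{\partial^*E}F\,h_B(\nu_x)\,d\HH^k=\int_\R\int_{\partial^*E_y}F\,h_B(\nu_{E_y})\,d\HH^{k-1}dy.
\end{equation}
The map $y\mapsto\chi_{E_y}\in L^1(\R^k)$ has bounded variation. If $E_{y-}$ and $E_{y+}$ are its one-sided limits, then, up to $\HH^k$-null sets, $(E_{y-}\setminus E_{y+})\times\{y\}$ and $(E_{y+}\setminus E_{y-})\times\{y\}$ lie in $\partial^*E$, with normals $(0,1)$ and $(0,-1)$ respectively. For bounded $\psi\in C^1(\R^k)$, the function $M_\psi(y):=\int_{E_y}\psi\,dx$ belongs to $BV(\R)$ and
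\begin{equation}\label{DM}
DM_\psi(U)=-\int_{\partial^*E\cap\{y\in U\}}\psi\,\nu_y\,d\HH^k\quad\hbox{for every Borel set }U\subset\R.
\end{equation}

For a set $F\subset\R^k$ of finite perimeter we write $P_B(F):=\int_{\partial^*F}h_B(\nu_F)\,d\HH^{k-1}$.

\begin{theorem}[\cite{FoMu}]\label{wulff}
If $|F|=br^k$ with $r>0$, then $P_B(F)\ge kbr^{k-1}$, and equality holds if, and only if, $F$ is a translate of $rB$.
\end{theorem}

\begin{theorem}[{\cite[Chapter VI, Section 2]{ET}}]\label{saddle}
Let $\mathcal X$ and $\mathcal Z$ be nonempty closed convex subsets of Hilbert spaces, with $\mathcal Z$ bounded. Let $L:\mathcal X\times\mathcal Z\to\R$ be convex and continuous in the first variable, and concave and continuous in the second. Suppose that $L(u,\zeta_0)\to+\infty$ as $u\to\infty$ in $\mathcal X$, for some $\zeta_0\in\mathcal Z$. Then there exists $(\bar u,\bar\zeta)\in\mathcal X\times\mathcal Z$ such that $L(\bar u,\zeta)\le L(\bar u,\bar\zeta)\le L(u,\bar\zeta)$ for all $(u,\zeta)\in\mathcal X\times\mathcal Z$.
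\end{theorem}

\section{The Energy in the Volume Variable}

Let $E$ be a set with $|E|=m$ and $\E(E)<+\infty$, and let
$$v(y):=|E_y|,\qquad Q(y):=\int_{-\infty}^yv(t)\,dt.$$
Since $v\in BV(\R)$, the function $Q$ is Lipschitz. We denote by $E^*$ the set whose slice at height $y$ is the dilate of $B$ of measure $v(y)$.

\begin{definition}
The {\it profile} of $E$ is the pair $(r,Y)$ of functions of $q\in(0,m)$ given by
$$Y(q):=\inf\{y\ :\ Q(y)>q\},\qquad a(q):=b\,r(q)^k:=v(Y(q)).$$
\end{definition}

We have $Q(Y(q))=q$, and $Y$ pushes the Lebesgue measure on $(0,m)$ forward to $v\,dy$. Hence $a>0$ a.e., $Y\in L^1(0,m)$, and
\begin{equation}\label{change}
\int_\R F(y,Q(y))\,v(y)\,dy=\int_0^mF(Y(q),q)\,dq
\end{equation}
for every Borel function $F\ge0$. In particular, for $0<q_1<q_2<m$,
\begin{equation}\label{spread}
\int_{q_1}^{q_2}\frac{dq}{a}=\big|\{y\ :\ q_1<Q(y)<q_2,\ v(y)>0\}\big|\le Y(q_2)-Y(q_1).
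\end{equation}
Given a nondecreasing Lipschitz function $\zeta:[0,m]\to[\alpha,\beta]$, we define
\begin{equation}\label{defL}
\LL(r,Y;\zeta):=\int_0^m\left(\frac{k\,w(\zeta)}{r}+\zeta'\,br^k+\Gb(r,Y)\right)dq.
\end{equation}

\begin{proposition}\label{decomposition}
We have $\E(E)=\LL(r,Y;\zeta)+D_1+D_2+D_3$, where the following three quantities are nonnegative:
\begin{align*}
D_1&:=\int_{\partial^*E}\Big(\varphi(\nu)-w(\zeta(Q(y)))\,h_B(\nu_x)-\zeta(Q(y))\,\nu_y\Big)\,d\HH^k,\\
D_2&:=\int_\R w(\zeta(Q(y)))\,\big(P_B(E_y)-P_B(E^*_y)\big)\,dy,\qquad
D_3:=\int_Eg-\int_{E^*}g.
\end{align*}
\end{proposition}

\begin{proof}
That $D_1\ge0$ follows from \eqref{phi}, and that $D_2\ge0$ from Theorem \ref{wulff}. Moreover, $D_3\ge0$ because $G$ is nondecreasing in $r$. By \eqref{DM} with $\psi=1$ and \eqref{change},
$$\int_{\partial^*E}\zeta(Q(y))\,\nu_y\,d\HH^k=\int_\R(\zeta\circ Q)'\,v\,dy=\int_0^m\zeta'a\,dq.$$
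Again by \eqref{change},
$$\int_\R w(\zeta(Q(y)))P_B(E_y^*)\,dy=\int_0^m\frac{k\,w(\zeta)}{r}\,dq,\qquad \int_{E^*}g=\int_0^m\Gb(r,Y)\,dq.$$
These identities and \eqref{coarea} give the result.
\end{proof}

\section{Calibrated Convex Crystals for Regular Data}

\begin{definition}
We say that the data are {\it regular} if $w\in C^1([\alpha,\beta])$, $\min w>0$, and $(r,y)\mapsto G(|r|,y)$ is a finite strictly convex function on $\R^2$ with Lipschitz gradient.
\end{definition}

In this section the data are assumed to be regular. Then $\Gb$ is strictly convex and has Lipschitz gradient. A nonnegative function on $\R^2$ with Lipschitz gradient satisfies $|\nabla G|^2\le CG$, so we also have
\begin{equation}\label{growth}
|\nabla\Gb|\le C(1+\Gb).
\end{equation}

\begin{theorem}\label{calibration}
There exist $\lambda\in\R$ and Lipschitz functions $\zeta,R,Z,N$ on $[0,m]$, with $R>0$, such that, writing $A:=bR^k$:
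\begin{itemize}
\item[(i)] $\zeta$ is nondecreasing, $\zeta(0)=\alpha$ and $\zeta(m)=\beta$;
\item[(ii)] $Z'=1/A$, $N'=-\Gb_y(R,Z)$, $N(0)=N(m)=0$ and $N\ge0$;
\item[(iii)] $\displaystyle \frac{k\,w(\zeta)}R+\Gb(R,Z)+\frac NA=\lambda$;
\item[(iv)] $\displaystyle A\zeta'=\frac{w(\zeta)}R+\frac NA-\frac Rk\,\Gb_r(R,Z)=\lambda-G(R,Z)-\frac{(k-1)w(\zeta)}R$ a.e.;
\item[(v)] $K:=\{(x,Z(q))\,:\,0\le q\le m,\ \|x\|\le R(q)\}$ is a convex body of volume $m$, and $\E(K)=\LL(R,Z;\zeta)$.
\end{itemize}
\end{theorem}

\begin{proof}
{\it Step 1. A saddle point.} For $M\ge4(\beta-\alpha)/m$, let
\begin{align*}
\mathcal X&:=\left\{(\rho,Y)\in L^2(0,m)\times H^1(0,m)\ :\ |\rho|\le M,\ e^{-k\rho}\le bY'\le e^{kM}\right\},\\
\mathcal Z&:=\left\{\zeta\in H^1(0,m)\ :\ 0\le\zeta'\le M,\ \zeta(0)=\alpha,\ \zeta(m)=\beta\right\}.
\end{align*}
These sets are nonempty, closed and convex, and $\mathcal Z$ is bounded. The functional $\LL(e^\rho,Y;\zeta)$ is separately continuous, and it is concave in $\zeta$. It is convex in $(\rho,Y)$ because $\zeta'\ge0$ and $\Gb$ is convex and nondecreasing in $r$. It is coercive on $\mathcal X$ because $\Gb$ is coercive. By Theorem \ref{saddle} it has a saddle point $((\rho,Z),\zeta)$. We put $R:=e^\rho$ and $A:=bR^k$.

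Let $q_0$ be a minimum point of $|Z|$, and define $\widehat Z$ by $\widehat Z'=1/A$ and $\widehat Z(q_0)=Z(q_0)$. Then $(\rho,\widehat Z)\in\mathcal X$, and $\widehat Z(q)$ lies between $0$ and $Z(q)$ for every $q$. By (H3), the strictly convex function $\Gb(R(q),\cdot)$ has its minimum at $0$. The minimality of $(\rho,Z)$ therefore forces $Z=\widehat Z$, that is, $Z'=1/A$.

Adding constants to $Z$ we get $\int_0^m\Gb_y(R,Z)\,dq=0$. Thus
$$N(q):=-\int_0^q\Gb_y(R,Z)\,dq'$$
vanishes at $0$ and at $m$. Now, $Z$ is increasing and $\Gb_y(R,Z)$ has the sign of $Z$. Hence $N$ first increases and then decreases, so that $N\ge0$. We have obtained (i) and (ii).

\medskip
{\it Step 2. Optimality conditions.} For $|s|\le M$, let
$$f(q,s):=k\,w(\zeta(q))\,e^{-s}+\Gb(e^s,Z(q))+\frac{N(q)}{b}\,e^{-ks}.$$
This function is uniformly convex in $s$, and $\partial_sf$ is Lipschitz in $q$. Take $\sigma$ with $|\rho+\sigma|\le M$ and, for $0\le t\le1$, the competitor $\rho_t:=\rho+t\sigma$, $Z_t(q):=Z(0)+\frac1b\int_0^qe^{-k\rho_t}$. Integrating by parts, at $t=0$ we have
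$$\int_0^m\Gb_y(R,Z)\,\partial_tZ_t\,dq=\int_0^mN\,\partial_tZ_t'\,dq=-k\int_0^m\frac{N\sigma}{A}\,dq.$$
Consequently, $\int_0^m(\partial_sf(q,\rho)+k\zeta'A)\,\sigma\,dq\ge0$. Since $\sigma$ is arbitrary, for a.e. $q$,
\begin{equation}\label{pointwise}
\rho(q)\ \hbox{ minimizes }\ s\mapsto f(q,s)+\zeta'(q)\,be^{ks}\ \hbox{ on }[-M,M].
\end{equation}

Next, let $T(q):=\int_0^qk\,w'(\zeta)/R$. Varying $\zeta$ in $\mathcal Z$ and integrating by parts, we find that $\zeta'$ maximizes $\int_0^m(A-T)\,\theta\,dq$ among the functions $0\le\theta\le M$ with integral $\beta-\alpha$. Hence there is a constant $\kappa$ such that $S:=A-T-\kappa$ satisfies
\begin{equation}\label{switch}
\zeta'=M\ \hbox{ a.e. in }\{S>0\},\qquad \zeta'=0\ \hbox{ a.e. in }\{S<0\}.
\end{equation}

For $\tau\in[0,M]$, let $s_\tau(q)$ be the minimizer of $f(q,s)+\tau be^{ks}$ on $[-M,M]$, and let $A_\tau:=be^{ks_\tau}$. The function $A_\tau$ is Lipschitz in $q$ and nonincreasing in $\tau$. By \eqref{pointwise} and \eqref{switch}, almost everywhere we have $A_M\le A\le A_0$, with $A=A_M$ where $S>0$ and $A=A_0$ where $S<0$. That is,
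$$A=\max\{A_M,\min\{T+\kappa,A_0\}\}.$$
Therefore $A$, $R$, $\rho$ and $S$ have Lipschitz representatives, which we use from now on.

\medskip
{\it Step 3. The bounds involving $M$ are not attained.} By (ii),
$$(\partial_qf)(q,\rho)=\zeta'T'+\frac{\Gb_y(R,Z)+N'}{A}=\zeta'T'\quad\hbox{a.e.}$$
Moreover, $\partial_sf(q,\rho)\rho'=-\zeta'A'$ a.e. Indeed, this follows from \eqref{pointwise} where $|\rho|<M$, while $\rho'=A'=0$ a.e. where $|\rho|=M$. Hence, with $S^+:=\max\{S,0\}$,
$$\frac{d}{dq}\big(f(q,\rho)+MS^+\big)=\big(M\chi_{\{S>0\}}-\zeta'\big)S'=0\quad\hbox{a.e.},$$
by \eqref{switch} and because $S'=0$ a.e. in $\{S=0\}$. So there is a constant $\lambda$ with
\begin{equation}\label{first}
\frac{k\,w(\zeta)}R+\Gb(R,Z)+\frac NA+MS^+=\lambda\quad\hbox{in }[0,m].
\end{equation}
Observe that the four terms on the left are nonnegative.

In what follows the constants $C_i$ do not depend on $M$. Comparing with the element $(0,q/b)$ of $\mathcal X$, we get
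$$\int_0^m\left(\frac{k\,w(\zeta)}R+\Gb(R,Z)\right)dq\le C_0,$$
and then $N\le C_1$ by \eqref{growth}. The last integrand exceeds $2C_0/m$ on a set of measure at most $m/2$, and $|\{S>0\}|\le(\beta-\alpha)/M\le m/4$ by \eqref{switch}. At a point outside these two sets we have $R\ge km\min w/(2C_0)$, so evaluating \eqref{first} there gives $\lambda\le C_2$.

Since $\min w>0$ and $\Gb$ is coercive, \eqref{first} now yields $|\rho|\le C_3$ everywhere. For $M>C_3$ the minimum in \eqref{pointwise} is interior, and this is the first equality in (iv). It implies $A\zeta'\le\lambda$, whence $\zeta'\le C_4$. We fix $M>\max\{C_3,C_4\}$. Then \eqref{switch} and the continuity of $S$ give
$$S\le0\quad\hbox{in }[0,m].$$
Thus \eqref{first} reduces to (iii), and the second equality in (iv) follows from (iii) and \eqref{Gr}.

\medskip
{\it Step 4. Convexity.} We use the bi-Lipschitz change of variables $y=Z(q)$ to regard $R$, $S$ and $\zeta$ as functions of $y\in[y_0,y_1]:=[Z(0),Z(m)]$, and we denote $d/dy$ by a dot. Then
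\begin{equation}\label{Sdot}
\dot S=kbR^{k-1}\big(\dot R-w'(\zeta)\big)\quad\hbox{a.e.}
\end{equation}
In particular, $\dot R=w'(\zeta)$ a.e. in $\{S=0\}$.

Let $J$ be a connected component of $\{S<0\}$. By \eqref{switch}, $\zeta$ is equal to a constant $\zeta_J$ on $\overline J$. The function
$$\Gamma(r,y):=G(r,y)+\frac{(k-1)w(\zeta_J)}{r},\qquad r>0,\ y\in\R,$$
is strictly convex. By (iv), (iii) and $N\ge0$, for every $y\in J$ we have
$$\Gamma(R(y),y)=\lambda,\qquad \frac k{R(y)^k}\int_0^{R(y)}\Gamma(r,y)\,r^{k-1}dr=\Gb(R(y),y)+\frac{k\,w(\zeta_J)}{R(y)}\le\lambda.$$
If $\Gamma(r,y)\le\lambda$ for some $r>R(y)$, strict convexity would give $\Gamma(\cdot,y)>\lambda$ on $(0,R(y))$, against the last inequality. Hence
$$R(y)=\max\{r>0\ :\ \Gamma(r,y)\le\lambda\}\quad\hbox{for }y\in J,$$
and, since $\{\Gamma\le\lambda\}$ is convex, $R$ is concave on $J$.

By \eqref{Sdot}, it follows that on $J$ the function $S$ is first nondecreasing and then nonincreasing. Being negative in $J$, it cannot vanish at both endpoints. Moreover, $\overline J\ne[y_0,y_1]$, because $\zeta$ is not constant. Only two cases remain. In the first, $J=[y_0,y_*)$ with $S(y_*)=0$; then $\zeta_J=\alpha$, $S$ is nondecreasing on $J$, and $\dot R\ge w'(\alpha)$ a.e. in $J$. In the second, $J=(y^*,y_1]$ with $S(y^*)=0$; then $\zeta_J=\beta$ and $\dot R\le w'(\beta)$ a.e. in $J$.

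Outside these two possible intervals, $\dot R=w'(\zeta)$ is nonincreasing. Therefore $R$ is concave on the whole of $[y_0,y_1]$, and $K$ is convex. We have also shown that
\begin{equation}\label{argmax}
\zeta(y)\ \hbox{ maximizes }\ t\mapsto w(t)-t\dot R(y)\ \hbox{ on }[\alpha,\beta],\quad\hbox{for a.e. }y.
\end{equation}

Since $Z'=1/A$, the body $K$ has volume $m$ and profile $(R,Z)$. We apply Proposition \ref{decomposition} to $K$. Clearly $D_2=D_3=0$. On the lateral boundary of $K$ we have $\nu_y=-\dot R\,h_B(\nu_x)$, so the integrand of $D_1$ vanishes there by \eqref{phi} and \eqref{argmax}. It also vanishes on the bottom and top faces, because $\varphi(0,-1)=-\alpha$ and $\varphi(0,1)=\beta$. This proves (v).
\end{proof}

Let us now see that $K$ is a minimizer among all sets of volume $m$. We write $\vartheta(t):=e^t-1-t$, which is positive for $t\ne0$, and
\begin{equation}\label{omega}
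\omega:=\frac{k\,w(\zeta)}R+\frac NA=\lambda-\Gb(R,Z).
\end{equation}

\begin{theorem}\label{stability}
Let $\zeta,R,Z,N,K$ be as in Theorem \ref{calibration}. Let $E$ be a set of volume $m$ and finite energy, with profile $(r,Y)$, and let $D_1,D_2,D_3$ be as in Proposition \ref{decomposition}. Then
\begin{equation}\label{deficit}
\E(E)-\E(K)\ge D_1+D_2+D_3+\int_0^m\left(\omega\,\vartheta\Big(\log\frac Rr\Big)+\delta\right)dq,
\end{equation}
where $\delta:=\Gb(r,Y)-\Gb(R,Z)-\nabla\Gb(R,Z)\cdot(r-R,Y-Z)\ge0$.
\end{theorem}

\begin{proof}
Put $t:=\log(R/r)$ and $a=br^k$. Using $\zeta'\ge0$, $N\ge0$, $\Gb_r\ge0$ and $\vartheta(kt)\ge\vartheta(t)$, we obtain
\begin{align*}
\frac{k\,w(\zeta)}r-\frac{k\,w(\zeta)}R&=\frac{k\,w(\zeta)}R\big(t+\vartheta(t)\big),\\
\zeta'(a-A)&\ge-k\zeta'A\,t,\\
\frac Na-\frac NA&\ge\frac NA\big(kt+\vartheta(t)\big),\\
\Gb(r,Y)-\Gb(R,Z)+N'(Y-Z)&\ge\delta-R\,\Gb_r(R,Z)\,t.
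\end{align*}
When we add these four lines, the terms which are linear in $t$ cancel by (iv).

On the other hand, $\int_0^m(N/A+N'Z)\,dq=0$ by (ii). Since $Y$ is monotone and integrable and $N$ is Lipschitz with $N(0)=N(m)=0$, the product $NY$ tends to $0$ at both endpoints. Hence, by \eqref{spread} and $N\ge 0$,
$$\int_0^m\frac Na\,dq\le\int_{(0,m)}N\,dY=-\int_0^mN'Y\,dq.$$
Integrating the sum of the four lines, we thus get
$$\LL(r,Y;\zeta)-\LL(R,Z;\zeta)\ge\int_0^m\big(\omega\,\vartheta(t)+\delta\big)\,dq.$$
We conclude by Proposition \ref{decomposition} and (v).
\end{proof}

\section{Convexity and Uniqueness of the Equilibrium Crystal}

We return to arbitrary data satisfying (H1)--(H3), and we approximate them by regular data. For $j\ge2$, let $\alpha_j:=(1-1/j)\alpha$ and $\beta_j:=(1-1/j)\beta$. Let $w_j$ be the restriction to $[\alpha_j,\beta_j]$ of the convolution of $w$ with an even mollifier of radius less than $\min\{-\alpha,\beta\}/j$. Then $w_j$ is smooth, positive and concave, $w_j\le w$, and $\sup_{[\alpha_j,\beta_j]}|w-w_j|\to0$. The associated surface tensions satisfy $\varphi_j\le\varphi$ and converge to $\varphi$ uniformly on the unit sphere. We also set
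\begin{align*}
\widetilde G_j(r,y)&:=\min_{(r',y')\in\R^2}\left\{G(|r'|,y')+j|r-r'|^2+j|y-y'|^2\right\},\\
G_j(r,y)&:=\widetilde G_j(r,y)+\tfrac1j\sqrt{1+r^2+y^2}.
\end{align*}
The Moreau envelopes $\widetilde G_j$ are convex, coercive and even in $r$, have Lipschitz gradient, and increase to $G$. They satisfy (H3), since
$$\widetilde G_j(r,y)\ge\min_{r'\in\R}\left\{G(|r'|,0)+j|r-r'|^2\right\}\ge\widetilde G_j(r,0).$$
Thus $(w_j,G_j)$ are regular data. We add the index $j$ to all the objects associated with them in the previous sections. Observe that $\Gb_j\to\Gb$ pointwise, and that
\begin{equation}\label{convE}
\int_Eg_j\to\int_Eg\quad\hbox{and}\quad\E_j(E)\to\E(E)\qquad\hbox{if }|E|=m,\ \E(E)<+\infty.
\end{equation}

\begin{lemma}\label{limit}
Along a subsequence, $K_j$ converges in the Hausdorff distance to a convex body $K=K^*$ which solves \eqref{problem}, and $\E_j(K_j)\to I(m)$. If $(R,Z)$ is the profile of $K$, then, for every $q\in(0,m)$,
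$$R_j(q)\to R(q)>0,\qquad Z_j(q)\to Z(q),\qquad \liminf_{j}\omega_j(q)>0.$$
\end{lemma}

\begin{proof}
By Theorem \ref{stability} and \eqref{convE}, $\limsup_j\E_j(K_j)\le I(m)$. The convex bodies $K_j$ therefore have volume $m$ and bounded perimeters, so their diameters are bounded by some $d$. Since $G_j\ge\widetilde G_2$, which is coercive, they stay in a bounded set. By Blaschke's selection theorem, a subsequence converges to a convex body $K=K^*$ of volume $m$, and the surface energies converge. For each fixed $i$,
$$\int_K\widetilde G_i(\|x\|,y)=\lim_j\int_{K_j}\widetilde G_i(\|x\|,y)\le\liminf_j\int_{K_j}g_j.$$
Letting $i\to\infty$ we obtain $\E(K)\le\liminf_j\E_j(K_j)$, which proves the first assertion. The convergence of the profiles follows from that of the convex bodies.

By (iv) of Theorem \ref{calibration}, the concave function $\gamma_j:=\lambda_j-g_j$ is nonnegative on $K_j$. It is in fact at least $\dot\zeta_j(y)$ on the slice at height $y$, for a.e. $y$. Hence $\max_{K_j}\gamma_j\ge(\beta_j-\alpha_j)/d$ and, by concavity,
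$$\gamma_j(z)\ge\frac{\beta_j-\alpha_j}{d^2}\,{\rm dist}(z,\partial K_j)\quad\hbox{for }z\in K_j.$$
By \eqref{omega}, $\omega_j(q)$ is the mean value of $\gamma_j$ on the slice of $K_j$ at height $Z_j(q)$. These slices converge to a slice of $K$ which meets the interior of $K$, so $\liminf_j\omega_j(q)>0$.
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{main}
Let $n\ge3$, assume {\rm (H1)--(H3)}, and let $m>0$ satisfy $I(m)<+\infty$. Then problem \eqref{problem} is solved by a convex body $K$ whose horizontal slices are dilates of $B$. Moreover, every solution of \eqref{problem} is a translate of $K$.
\end{theorem}

\begin{proof}
Let $K$ and $(R,Z)$ be given by Lemma \ref{limit}, and put $A=bR^k$. Let $E$ be any solution of \eqref{problem}, with associated functions $v$, $Q$ and profile $(r,Y)$. By \eqref{convE} and Lemma \ref{limit}, $\E_j(E)-\E_j(K_j)\to0$. So each of the nonnegative terms on the right-hand side of \eqref{deficit}, written for the $j$-th data, tends to $0$. By Fatou's Lemma and Lemma \ref{limit}, we first get
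\begin{equation}\label{rR}
r=R\quad\hbox{a.e. in }(0,m).
\end{equation}
Passing to a subsequence, we may assume that $\delta_j\to0$ a.e. By Helly's Theorem we may also assume that $\zeta_j$ converges at every point to a nondecreasing function $\zeta:[0,m]\to[\alpha,\beta]$. Let $\widehat\zeta:=\zeta\circ Q$. Taking limits in $D_1$, $D_2$ and $D_3$, we obtain
\begin{gather}
\varphi(\nu)=w(\widehat\zeta(y))\,h_B(\nu_x)+\widehat\zeta(y)\,\nu_y\quad\HH^k\hbox{-a.e. on }\partial^*E,\label{E1}\\
w(\widehat\zeta(y))\big(P_B(E_y)-P_B(E^*_y)\big)=0\quad\hbox{for a.e. }y,\label{E2}\\
\int_{E_y}g\,dx=\int_{E_y^*}g\,dx<+\infty\quad\hbox{for a.e. }y.\label{E3}
\end{gather}
In particular, \eqref{E1} implies that, $\HH^k$-a.e. on $\partial^*E$,
\begin{equation}\label{faces}
\nu=(0,1)\ \Rightarrow\ \widehat\zeta(y)=\beta,\qquad \nu=(0,-1)\ \Rightarrow\ \widehat\zeta(y)=\alpha.
\end{equation}

\medskip
{\it Step 1. $E^*$ is a vertical translate of $K$.} Consider the open interval $\Omega:=\{y:0<Q(y)<m\}$. By \eqref{rR} and \eqref{change}, the function $v/(A\circ Q)\in BV_{loc}(\Omega)$ only takes the values $0$ and $1$. Hence $\{v=0\}\cap\Omega$ is, up to a null set, a locally finite union of intervals. Suppose that $(y_1,y_2)$ is a maximal one. Then $Q(y_1)=Q(y_2)\in(0,m)$, and $v$ jumps down at $y_1$ and up at $y_2$. By \eqref{faces}, $\beta=\widehat\zeta(y_1)=\widehat\zeta(y_2)=\alpha$, which is absurd. Therefore $v=A\circ Q$ a.e. in $\Omega$, so $(Z\circ Q)'=1$ there, and the claim follows. In particular, $Q:\Omega\to(0,m)$ is a homeomorphism, and $\widehat R:=R\circ Q$ is concave and positive in $\Omega$.

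\medskip
{\it Step 2. If $\zeta$ is constant on an open interval $J\subset(0,m)$, then $E_y=\widehat R(y)B$ for a.e. $y\in Y(J)$.} We have $\zeta_j'\to0$ in $L^1_{loc}(J)$, and so, along a subsequence, a.e. in $J$. Fix $q\in J$ such that $\zeta_j'(q)\to0$, $\delta_j(q)\to0$, $r(q)=R(q)$, (iv) holds for every $j$, and \eqref{E3} holds at $y:=Y(q)$. Almost every $q\in J$ has these properties. By (iv) and \eqref{omega}, at this point,
$$p_j:=\partial_r\Gb_j(R_j,Z_j)\ge\frac{\omega_j-kA_j\zeta_j'}{R_j},$$
so that $\liminf_jp_j>0$ by Lemma \ref{limit}. Since $\Gb_j$ lies above its tangent plane at $(R_j,Z_j)$, the definition of $\delta_j$ gives
$$\Gb_j(s,y)\ge\Gb_j(R,y)-\delta_j+p_j(s-R)\quad\hbox{for }s>R.$$
In the limit, $\Gb(s,y)>\Gb(R,y)$ for all $s>R$, the right-hand side being finite. It follows that
$$G(s',y)<G(s,y)\quad\hbox{whenever }s'<R<s.$$
Indeed, otherwise the convex nondecreasing function $G(\cdot,y)$ would be constant on $[0,s]$, and then $\Gb(s,y)=\Gb(R,y)$. As $E_y\setminus RB$ and $RB\setminus E_y$ have the same measure, \eqref{E3} forces both of them to be null.

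\medskip
{\it Step 3. The slices are aligned.} The function $w$ can only vanish at $\alpha$ or $\beta$, and the level sets of $\zeta$ are intervals. Thus Step 2 applies to a.e. $y\in\Omega$ with $w(\widehat\zeta(y))=0$, while \eqref{E2} and Theorem \ref{wulff} apply to almost all the remaining heights. Consequently,
$$E_y=c(y)+\widehat R(y)B\quad\hbox{for a.e. }y\in\Omega,$$
for some $c:\Omega\to\R^k$. It remains to show that $c$ is constant.

Since $y\mapsto\chi_{E_y}$ has bounded variation and $\widehat R$ is locally bounded away from zero, $c$ is locally essentially bounded. We may therefore use \eqref{coarea} and \eqref{DM}, locally in $\Omega$, with $\psi(x)=x$. If $x_B$ is the centroid of $B$, then
$$\mu(y):=\int_{E_y}x\,dx=v(y)\big(c(y)+\widehat R(y)x_B\big).$$
Here $v=b\widehat R^k$ and $\widehat R$ are positive and locally Lipschitz, so $c\in BV_{loc}(\Omega;\R^k)$ and
\begin{equation}\label{leibniz}
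D\mu=v\,Dc+\big(v'c+(v\widehat R)'x_B\big)\,dy.
\end{equation}

Let $U$ be the Borel set of those $y\in\Omega$ for which $\widehat\zeta(y)$ belongs to $(\alpha,\beta)$ and is a point of differentiability of $w$. By \eqref{E1} and \eqref{phi}, we have $\nu_y=-w'(\widehat\zeta)h_B(\nu_x)$ at $\HH^k$-a.e. point of $\partial^*E\cap\{y\in U\}$. Hence, by \eqref{DM} and \eqref{coarea}, the following equality of measures holds on $U$:
$$DM_\psi=w'(\widehat\zeta)\left(\int_{\partial^*E_y}\psi\,h_B(\nu_{E_y})\,d\HH^{k-1}\right)dy=w'(\widehat\zeta)\left(\frac{d}{ds}\Big|_{s=\widehat R(y)}\int_{c(y)+sB}\psi\,dx\right)dy.$$
For $\psi=1$ this says that $\widehat R'=w'(\widehat\zeta)$ a.e. in $U$. For $\psi(x)=x$ it then says that $D\mu=(v'c+(v\widehat R)'x_B)\,dy$ on $U$. Comparing with \eqref{leibniz}, we get $|Dc|(U)=0$.

The set $\Omega\setminus U$ is a countable union of level sets of the monotone function $\widehat\zeta$, and $c=0$ a.e. in the interior of each of them by Step 2. So $Dc$ is concentrated on a countable set. Finally, suppose that $c$ jumps at some $y\in\Omega$. Then $E_{y-}$ and $E_{y+}$ are different sets of the same measure, and $\partial^*E$ contains horizontal pieces of positive measure at height $y$ with both normals $(0,1)$ and $(0,-1)$. This contradicts \eqref{faces}. Therefore $Dc=0$, and $E$ is a translate of $K$.
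\end{proof}

As a consequence of Theorem \ref{main} and Example \ref{examples}, we obtain the following result.

\begin{corollary}
Let $n\ge3$ and let $\varphi$ be any surface tension on $\R^n$ which is invariant under the rotations about an axis. The equilibrium crystal of volume $m$ is convex and unique up to translations in each of the following cases:
\begin{itemize}
\item[(i)] $g:\R^n\to[0,+\infty)$ is radial, convex and coercive, and $m>0$ is arbitrary;
\item[(ii)] $g$ is $0$ in a convex body of revolution $C$ with the same axis and $+\infty$ outside it, and $0<m\le|C|$.
\end{itemize}
\end{corollary}

Uniqueness also rules out sudden changes of shape as the crystal grows.

\begin{corollary}
Assume {\rm (H1)--(H3)}, and suppose that $g$ is finite and strictly convex. Then \eqref{problem} has exactly one solution $K(m)$ for every $m>0$, and $m\mapsto K(m)$ is continuous in the Hausdorff distance.
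\end{corollary}

\begin{proof}
The function $z\mapsto\int_{K+z}g$ is strictly convex, so only one translate of $K$ is a minimizer. Let $m_i\to m>0$. Using dilates of $K(m)$ as competitors, we get $\limsup_iI(m_i)\le I(m)$. As in Lemma \ref{limit}, the convex bodies $K(m_i)$ stay in a bounded set, and each of their limit points has volume $m$ and energy at most $I(m)$. Hence it coincides with $K(m)$.
\end{proof}

\begin{remark}\label{limits}
The function $N$ in Theorem \ref{calibration} is the vertical force transmitted across a horizontal section of the crystal, and $N\ge0$ means that no section is under tension. Hypothesis (H3) is only needed in Step 1 of the proof of that theorem, to obtain this sign and the equality $Z'=1/A$. We have not been able to remove (H3), and our argument says nothing when $\varphi$ and $g$ do not share the symmetry in (H1) and (H2).
\end{remark}

\end{document}
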